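\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A short proof of the maximal perimeter theorem\\ for sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"onig and Koldobsky showed that, among the central hyperplane sections of the real or
complex $n$-cube, the one with normal $(1,1,0,\dots,0)$ has the largest perimeter. We give a
short, self-contained proof which treats all $n\ge3$ at once and needs neither Fourier
integrals nor numerical estimates of special functions. We keep one remainder term in the
recent proof of Ball's slicing inequality by Tang and Tkocz, and bound it from below by means
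of a cubic polynomial.
\end{abstract}

\section{Introduction, perimeter formula and results}

By a theorem of Ball \cite{B}, no central hyperplane section of the unit cube has larger
volume than the one orthogonal to $a_{max}:=\frac1{\sqrt2}(1,1,0,\dots,0)$. The same is true
for the polydisc, by Oleszkiewicz and Pe{\l}czy\'nski \cite{OP}. Answering a question of
Pe{\l}czy\'nski, K\"onig and Koldobsky \cite{KK} proved that this section also has the largest
perimeter.

Their proof begins by bounding the perimeter by the volume times a sum of weights. Together
with the estimates of \cite{B} and \cite{OP}, this settles the complex case, and also the real
case unless the largest coordinate of the normal vector lies between about $0.643$ and
$0.723$. Most of \cite{KK} is devoted to that interval. It requires convexity and numerical
bounds for Ball's integral function, a distribution function argument, and separate treatments
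of the dimensions $3,4,5$ and $6$. We know of no later proof. In this note all of that is
replaced by a computation of three moments. The theorems of \cite{B} and \cite{OP} are not
assumed; they are obtained on the way, by the method of Tang and Tkocz \cite{TT1}.

\medskip
Let $(\KK,l,\alpha)$ be either $(\RR,1,\frac12)$ or $(\CC,2,\frac1{\sqrt\pi})$, so that the
cube $B_\infty^n:=\{x\in\KK^n : \|x\|_\infty\le\alpha\}$ has volume one. For a unit vector
$a\in\KK^n$ put
$$K:=B_\infty^n\cap a^\perp,\qquad A(a):=\vol_{l(n-1)}(K).$$
The set $\partial B_\infty^n\cap a^\perp$ is the union of the faces
$F_k:=\{x\in K : |x_k|=\alpha\}$, and $F_k$ consists of the unimodular multiples of
$G_k:=\{x\in K : x_k=\alpha\}$. Let $v_k:=\vol_{l(n-2)}(G_k)$, except that $v_k:=0$ if
$F_k=F_j$ for some $j>k$, so that no face is counted twice. The \emph{perimeter} of the
section is
\begin{equation}\label{per}
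P(a):=2\pi^{l-1}\sum_{k=1}^n v_k .
\end{equation}
For $\KK=\RR$ this is $\vol_{n-2}(\partial B_\infty^n\cap a^\perp)$. For $\KK=\CC$ it is the
quantity $P_{2(n-2)}(a)$ of \cite[Proposition 2]{KK}, in which the slices of $F_k$ are
integrated with respect to $\arg x_k$. (Remark (b) at the end treats the
$(2n-3)$-dimensional Hausdorff measure as well.)

\begin{theorem}[K\"onig, Koldobsky]\label{th1}
For all $n\ge3$ and all unit vectors $a\in\KK^n$,
$$P(a)\le P(a_{max})=\begin{cases} 2\,\big((n-2)\sqrt2+1\big), & \KK=\RR,\\[2pt]
2\pi\,\big(2(n-2)+1\big), & \KK=\CC.\end{cases}$$
\end{theorem}

By the symmetries of the cube we may assume from now on that $a_1\ge\dots\ge a_n\ge0$. Write
$c_k:=\sqrt{1-a_k^2}$. Our first step is the reduction from \cite{KK} mentioned above, for
which we include a proof.

\begin{prop}\label{prop2}
$\displaystyle P(a)\le 2\pi^{l-1}A(a)\sum_{k=2}^n c_k^l$.
\end{prop}

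To estimate the volume we use its well-known representation by random vectors on spheres,
cf.\ \cite{KR}, \cite{NT}. Let $m:=l+2$, let $\xi,\xi_1,\dots,\xi_n$ be independent and
uniform on the unit sphere of $\RR^m$, and put
$$S:=\sum_{j=1}^n a_j\xi_j,\qquad R_k:=|S-a_k\xi_k|,\qquad t_+:=\max(t,0).$$

\begin{prop}\label{prop3}
$\displaystyle A(a)=\frac m2\,\EE|S|^{2-l}
-\frac l2\sum_{k:\,a_k>0}a_k^{-l}\,\EE(a_k^2-R_k^2)_+$.
\end{prop}

Only the first term of this sum will be needed. Define
$$\delta:=\EE(a_1^2-R_1^2)_+,\qquad b:=\sqrt{\frac{1+\delta}2}.$$
Since $0\le\delta\le1$ and $\delta\ge\EE(a_1^2-R_1^2)=2a_1^2-1$, we have
\begin{equation}\label{b}
\max\Big(a_1,\frac1{\sqrt2}\Big)\le b\le1 .
\end{equation}
The single number $b$ controls both factors in Proposition \ref{prop2}.

\begin{prop}\label{prop4}
$A(a)\le b^{-l}$.
\end{prop}

\begin{prop}\label{prop5}
If $\KK=\RR$, then $\displaystyle\sum_{k=2}^n c_k\le n-2-\frac1{\sqrt2}+2b$.
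\end{prop}

Theorem \ref{th1} follows by multiplying these bounds. In view of \eqref{b}, Proposition
\ref{prop4} contains the inequalities $A(a)\le(\sqrt2)^l$ and $A(a)\le a_1^{-l}$ of \cite{B}
and \cite{OP}.

Section \ref{vol} follows Tang and Tkocz \cite{TT1}; see also \cite{TT2}. They deduce Ball's
theorem from the inequality $A(a)\le\frac32\EE|S|$ and the Schur convexity of $\EE|S|$ in
$(a_k^2)$, which goes back to \cite{LO}, \cite{KKw} and \cite{BC}. The use of the divergence
theorem is from \cite[Section 5.1]{TT1}, where it is modelled on an identity of Bara\'nski,
Murawski, Nayar and Oleszkiewicz for random signs. Tang and Tkocz also announce applications
of their method to the polydisc and to stability; for earlier stability results see
\cite{CNT} and \cite{GTW}. What we add is the evaluation of the remainder, the choice of $b$,
and Proposition \ref{prop5}.

\section{Reduction to the volume}

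\begin{proof}[\bf Proof of Proposition \ref{prop2}]
The functional $x\mapsto x_k$ has norm $c_k$ on $a^\perp$. If $c_k=0$, then $F_k$ is empty and
we put $D_k:=0$. Otherwise let $D_k:=c_k^{-l}v_k$ and
$$g_k(t):=\vol_{l(n-2)}\{x\in K : x_k=t\},\qquad t\in\KK .$$
This function depends only on $|t|$, so by the Brunn--Minkowski inequality it is
non-increasing in $|t|$. As $\{|t|\le\alpha\}$ has measure one, Fubini's theorem gives
$$A(a)=c_k^{-l}\int_{|t|\le\alpha}g_k(t)\,dt\ \ge\ c_k^{-l}g_k(\alpha)\ \ge\ D_k .$$
The cone $\{x\in K : |x_k|=\|x\|_\infty\}$ over $F_k$ meets $\{x_k=t\}$, $t\neq0$, in
$\frac t\alpha G_k$. Its volume is therefore
$$c_k^{-l}g_k(\alpha)\int_{|t|\le\alpha}|t/\alpha|^{l(n-2)}\,dt
=\frac{c_k^{-l}g_k(\alpha)}{n-1}.$$
These cones cover $K$. If $F_j\ne F_k$, the two cones meet in a null set, because then
$|x_j|^2-|x_k|^2$ is a non-zero real polynomial on $a^\perp$. Hence
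$\sum_kD_k=(n-1)A(a)$. So the numbers $A(a)-D_k$ are non-negative and have sum $A(a)$. Since
$c_1$ is the smallest of the $c_k$, we get for every $p>0$
\begin{equation}\label{weights}
\sum_{k=1}^n c_k^pD_k=A(a)\sum_{k=1}^n c_k^p-\sum_{k=1}^n c_k^p\,(A(a)-D_k)
\le A(a)\sum_{k=2}^n c_k^p .
\end{equation}
Now take $p=l$ and use \eqref{per}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
We apply \eqref{b} and Propositions \ref{prop2}, \ref{prop4} and \ref{prop5}; the last two are
proved below. For $\KK=\RR$, since $n-2-\frac1{\sqrt2}>0$,
$$\frac12P(a)\le\frac1b\Big(n-2-\frac1{\sqrt2}\Big)+2\le(n-2)\sqrt2+1 .$$
For $\KK=\CC$ we have $\sum_{k\ge2}c_k^2=n-2+a_1^2$, so
$$\frac1{2\pi}P(a)\le\frac{n-2+a_1^2}{b^2}\le2(n-2)+1 .$$
If $a=a_{max}$, then $K=\{(t,-t):|t|\le\alpha\}\times B_\infty^{n-2}$ and $F_1=F_2$. Thus
$v_1=0$, $v_2=1$ and $v_k=(\sqrt2)^l$ for $k\ge3$, and both bounds are attained.
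\end{proof}

\section{Sharpening Ball's inequality}\label{vol}

We need two classical facts about the sphere in $\RR^{l+2}$. By Archimedes' theorem, the
projection of $\xi$ onto $\RR^l=\KK$ is uniform in the unit ball of $\KK$. By Newton's theorem,
$\EE|v+r\xi|^{-l}=\max(r,|v|)^{-l}$ for all $v\in\RR^m$ and $r>0$.

\begin{proof}[\bf Proof of Proposition \ref{prop3}]
Let $a_k>0$. Deleting the $k$-th coordinate multiplies volumes in $a^\perp$ by $a_k^l$ and maps
$K$ onto $\{x\in B_\infty^{n-1}:|\sum_{j\ne k}a_jx_j|\le\alpha a_k\}$. By Archimedes' theorem,
the volume of this set is the probability that the projection of $S-a_k\xi_k$ onto $\KK$ has
modulus at most $a_k$. By rotation invariance and the same theorem, given $R_k$ this projection
is uniform in the ball of radius $R_k$. Hence
\begin{equation}\label{A}
A(a)=\EE\max(a_k,R_k)^{-l}.
\end{equation}

The vector field $x/|x|^l$ on $\RR^m$ has divergence $2|x|^{-l}$. Apply the divergence theorem
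in the ball with centre $v$ and radius $r$. The singularity does not contribute, as the flux
through any part of $\{|x|=\varepsilon\}$ is $O(\varepsilon^2)$. Polar coordinates around $v$
and Newton's theorem give
\begin{align*}
\frac m2\,\EE\frac{\langle r\xi,v+r\xi\rangle}{|v+r\xi|^l}
&=r^2\int_0^1m\rho^{m-1}\max(r\rho,|v|)^{-l}\,d\rho\\
&=r^2\max(r,|v|)^{-l}+\frac l2\,r^{-l}(r^2-|v|^2)_+ .
\end{align*}
Take $r=a_k$, $\xi=\xi_k$ and $v=S-a_k\xi_k$, and average over $v$; this is legitimate since
$\EE|S|^{-l}\le a_1^{-l}$ by Newton's theorem. With \eqref{A} we obtain
$$\frac m2\,\EE\frac{\langle a_k\xi_k,S\rangle}{|S|^l}
=a_k^2A(a)+\frac l2\,a_k^{-l}\,\EE(a_k^2-R_k^2)_+ .$$
It remains to sum over $k$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop4}]
Recall that $a_1\le b$ and $\delta=2b^2-1$. For $\KK=\CC$, Proposition \ref{prop3} gives at once
$A(a)\le2-\delta/b^2=1/b^2$. For $\KK=\RR$ it gives $A(a)\le\frac32\EE|S|-\frac{\delta}{2b}$,
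and this is at most $1/b$ once we show that
\begin{equation}\label{schur}
\frac32\,\EE|S|\le b+\frac1{2b}.
\end{equation}
Let $U$ be uniform on $[-1,1]$. For $v\in\RR^3$ and $t>0$, Archimedes' theorem yields
$$\phi_v(t):=\EE|v+\sqrt t\,\xi|=\EE\sqrt{|v|^2+t+2|v|\sqrt t\,U}=
\begin{cases}|v|+\dfrac t{3|v|}, & t\le|v|^2,\\[10pt]
\sqrt t+\dfrac{|v|^2}{3\sqrt t}, & t\ge|v|^2.\end{cases}$$
This function is $C^1$, and $\phi_v''(t)=\frac14t^{-5/2}(|v|^2-t)<0$ for $t>|v|^2$, so it is
concave. For $i\ne j$, by rotation invariance,
$$\EE|v+a_i\xi_i+a_j\xi_j|=\EE\,\phi_v(a_i^2+a_j^2+2a_ia_jU).$$
For fixed $a_i^2+a_j^2$ the right side is an even concave function of $a_ia_j$. Conditioning
on the other summands, we see that $\EE|S|$ does not decrease when $a_i$ and $a_j$ are moved
apart with $a_i^2+a_j^2$ fixed.

Keep the number $b$ fixed. As long as two coefficients lie in $(0,b)$, move them apart until
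one of them reaches $0$ or $b$. By \eqref{b}, this process ends at a permutation of
$(b,\sqrt{1-b^2},0,\dots,0)$, where $\sqrt{1-b^2}\le b$. The formula for $\phi_v$ now gives
$\EE|S|\le b+\frac{1-b^2}{3b}$, which is \eqref{schur}.
\end{proof}

\section{Estimating the weights}

In this section all indices run from $2$ to $n$. Put
$$y_k:=1-c_k,\quad w:=1-\sum_k y_k,\quad s:=\sum_k a_k^2,\quad d:=1-2s,\quad
q:=\sum_{i<j}a_i^2a_j^2 .$$
Then $\sum_k c_k=n-2+w$ and $\delta=\EE(d-Z)_+$, where
$$Z:=R_1^2-s=2\sum_{i<j}a_ia_j\langle\xi_i,\xi_j\rangle\ \ge\ -s .$$
(Sums of this form were used for non-central sections in \cite{KR}.) A product of factors
$\langle\xi_i,\xi_j\rangle$ has mean zero unless each index occurs an even number of times.
With at most three factors this leaves only squares and triangles. Since $\xi$ has covariance
matrix $\frac1m\mathrm{Id}$, we have $\EE\langle\xi_i,\xi_j\rangle^2=\frac1m$ and
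$\EE\langle\xi_i,\xi_j\rangle\langle\xi_j,\xi_k\rangle\langle\xi_k,\xi_i\rangle=\frac1{m^2}$
for distinct $i,j,k$. Therefore
\begin{equation}\label{mom}
\EE Z=0,\qquad \EE Z^2=\frac4m\,q,\qquad
\EE Z^3=\frac{48}{m^2}\sum_{i<j<k}a_i^2a_j^2a_k^2\le\frac{16}{m^2}\,sq .
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{prop5}]
We have to show that $w+\frac1{\sqrt2}\le2b$. By \eqref{b} we may assume that
$w\ge\frac1{\sqrt2}$, so that $\sum_k y_k\le\frac3{10}$. From $a_k^2=y_k(2-y_k)$ we then get
$s\le\frac35$ and, for $i\ne j$,
$$a_i^2a_j^2\ge y_iy_j(4-2y_i-2y_j)\ge\tfrac{17}5\,y_iy_j .$$
The same identity gives $w^2=1-s+2\sum_{i<j}y_iy_j$, and hence
\begin{equation}\label{w}
2w^2-1\le d+\tfrac{20}{17}\,q .
\end{equation}

To bound $\delta$ from below we use the pointwise inequality
$$\tfrac92\,(d-Z)_+\ge(d-Z)\big(\tfrac32-Z\big)^2 .$$
It is obvious if $Z\ge d$. If $Z<d$, then $-\frac35\le Z\le1$, and so
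$(\frac32-Z)^2\le(\frac{21}{10})^2<\frac92$. Taking expectations and using \eqref{mom} with
$m=3$, we find
$$\tfrac92\,\delta\ \ge\ \tfrac94\,d+(d+3)\,\EE Z^2-\EE Z^3
\ \ge\ \tfrac94\,d+\tfrac43\big(4-\tfrac{10}3s\big)q\ \ge\ \tfrac94\,d+\tfrac83\,q,$$
that is,
\begin{equation}\label{delta}
2\delta\ge d+\tfrac{32}{27}\,q .
\end{equation}
As $\frac{32}{27}>\frac{20}{17}$, \eqref{w} and \eqref{delta} imply $2\delta\ge2w^2-1$. Thus
$$4b^2=2+2\delta\ge2w^2+1\ge\Big(w+\frac1{\sqrt2}\Big)^2 .$$
This proves the proposition and completes the proof of Theorem \ref{th1}.
\end{proof}

\noindent{\bf Remarks.}

\smallskip\noindent
(a) Up to symmetries of the cube, $a_{max}$ is the only maximizer. Indeed, equality in Theorem
\ref{th1} forces $b=\frac1{\sqrt2}$, i.e.\ $\delta=0$. For $\KK=\RR$ it also forces
$w=\frac1{\sqrt2}$, and then \eqref{w} and \eqref{delta} give $q=d=0$. For $\KK=\CC$ it forces
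$a_1=b$, i.e.\ $d=0$; then $Z\ge0$ almost surely, and \eqref{mom} gives $q=0$. Finally,
$q=d=0$ means that $a=a_{max}$.

\smallskip\noindent
(b) For $\KK=\CC$ one may also measure $\partial B_\infty^n\cap a^\perp$ by its
$(2n-3)$-dimensional Hausdorff measure $H(a)$, which is not a constant multiple of $P(a)$.
This too is maximal at $a_{max}$. The face $F_k$ lies on a cylinder in $a^\perp$ over a circle
of radius $\alpha/c_k$, with fibres congruent to $G_k$. It therefore contributes
$2\pi\alpha v_k/c_k=2\sqrt\pi\,c_kD_k$. By \eqref{weights} with $p=1$ and Proposition
\ref{prop4},
$$H(a)\le4\sqrt\pi\ \frac{n-2+w}{1+\delta},\qquad\text{while}\qquad
H(a_{max})=4\sqrt\pi\,\Big(n-2+\frac1{\sqrt2}\Big).$$
So for $n\ge3$ it suffices to show that $w\le\frac1{\sqrt2}+\delta$. We may assume
$w\ge\frac1{\sqrt2}$. Then $s\le\frac35$ and \eqref{w} hold as before, and \eqref{mom} with
$m=4$ gives
$$\tfrac{64}{25}\,\delta\ge\EE(d-Z)(1-Z)^2\ge d+3(1-s)q\ge2w^2-1
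\ge2\sqrt2\,\Big(w-\frac1{\sqrt2}\Big).$$
The claim follows since $\frac{64}{25}<2\sqrt2$.

\end{document}
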